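\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Vanishing viscosity limit for two overtaking shocks]
{A short proof of the vanishing viscosity limit to two overtaking shocks for the compressible Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When one weak shock of the isentropic Euler equations overtakes another of the same family, a shock and a rarefaction wave emerge. Li, Wang and Wang proved that this flow is a vanishing viscosity limit of smooth Navier-Stokes flows, with explicit rates for all time. We give a short self-contained proof of these rates, valid for every value of the viscosity. Before the collision, a primitive of the effective velocity yields an estimate that closes without higher derivatives. After the collision, the exact inviscid fan, started at an earlier time, replaces the smoothed rarefaction wave. Both estimates assume only that the solution has small oscillation. A single damping estimate for the solution itself then recovers this assumption.
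\end{abstract}

\keywords{Vanishing viscosity, compressible Navier-Stokes equations, overtaking shocks, relative entropy.}

\maketitle
\tableofcontents

\section{Introduction}

Entropy solutions of gas dynamics are expected to be limits of viscous flows. A collision of shocks is a basic test of this expectation, because the wave pattern that the viscous flow must follow changes in time. We study such a collision for the Navier-Stokes equations in Lagrangian coordinates,
\begin{equation}\label{NS}
v_t-u_x=0,\qquad u_t+p(v)_x=\varepsilon\Big(\frac{u_x}{v}\Big)_x,\qquad x\in\R,\ t>0.
\end{equation}
Here $v>0$ is the specific volume, $u$ is the velocity, and $p(v)=v^{-\gamma}$ with $\gamma>1$. We write $w=(v,u)$. The limiting system is
\begin{equation}\label{Euler}
v_t-u_x=0,\qquad u_t+p(v)_x=0.
\end{equation}

The limit $\varepsilon\to0$ was justified by Hoff and Liu \cite{HL} for a single shock and by Xin \cite{Xin} for rarefaction waves. With artificial viscosity, Goodman and Xin \cite{GX} treated non-interacting shocks, and Bianchini and Bressan \cite{BB} treated all data of small variation. General convergence theorems for physical viscosities are due to Chen and Perepelitsa \cite{CP} and to Chen, Kang and Vasseur \cite{CKV}.

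For colliding shocks of different families, the limit from \eqref{NS} to \eqref{Euler} was established by Huang, Wang, Wang and Yang \cite{HWWY}. Bressan, Caravenna and Shen \cite{BCS} described the merging of scalar viscous shocks. The case of two shocks of the same family for \eqref{NS} was settled by Li, Wang and Wang \cite{LWW}. Our purpose is to give a simpler proof of their theorem.

\subsection{Shock interaction for the Euler equations}
Let $W=(V,U)$ be the entropy solution of \eqref{Euler} whose initial value is $w_-$ for $x<0$, $w_*$ for $0<x<1$, and $w_+$ for $x>1$. We assume that both jumps are 2-shocks, with strengths
\[
\delta_l=v_*-v_->0,\qquad \delta_r=v_+-v_*>0,\qquad \delta:=\delta_l+\delta_r,
\]
and speeds $s_l,s_r>0$. The square of a shock speed is minus the slope of the corresponding chord of $p$. Hence
\begin{equation}\label{speeds}
s_l^2-s_r^2=\tfrac12p''(\vartheta)\,\delta\qquad\text{for some }\vartheta\in(v_-,v_+),
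\end{equation}
and the shocks meet at $t_0=1/(s_l-s_r)$, $x_0=s_lt_0$. For $t>t_0$, the solution $W$ consists of a centered 1-rarefaction wave from $w_-$ to a state $w^*$, and a 2-shock of speed $s_2$ from $w^*$ to $w_+$. The classical interaction estimates (see \cite{Smoller}) give
\begin{equation}\label{strengths}
0\le\delta_1:=v^*-v_-\le C\delta^3,\qquad \delta_2:=v_+-v^*=\delta-\delta_1 .
\end{equation}

\subsection{Main result}
We write $[a]_+=\max(a,0)$.

\begin{theorem}\label{main}
Fix $\gamma>1$, $v_+>0$ and $K\ge1$. There are $\delta_0,C>0$, depending only on these numbers, with the following property. If $K^{-1}\le\delta_l/\delta_r\le K$ and $\delta\le\delta_0$, then for every $\varepsilon>0$ the system \eqref{NS} has a global smooth solution $w^\varepsilon$ such that
\begin{equation}\label{regularity}
w^\varepsilon-W\in C([0,\infty);L^2),\qquad w^\varepsilon_x\in C([0,\infty);H^m)\quad\text{for all }m\ge0,
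\end{equation}
and, for all $t\ge0$ and $2\le q<\infty$,
\begin{equation}\label{rate}
\|(w^\varepsilon-W)(t)\|_{L^q}\le C\delta^{\frac12}\varepsilon^{\frac1q}+C\delta\,[t-t_0]_+^{\frac1{2q}}\,\varepsilon^{\frac1{2q}} .
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{LWW}, without the restriction $\varepsilon<\varepsilon_0$. The statement there also lists $w^\varepsilon_x\in L^2(0,+\infty;H^1)$. That clause must be read locally in time, and it then follows from \eqref{regularity}. Read literally, it contradicts \eqref{rate}. To see this, fix $\varepsilon$ and apply
\[
\sup_If^2\le|I|^{-1}\|f\|_{L^2(I)}^2+2\|f\|_{L^2(I)}\|f_x\|_{L^2(I)}
\]
to $f=v^\varepsilon-V$ on the two intervals of length $s_2(t-t_0)$ adjacent to the outgoing shock. Since $V$ is constant on each and $v^\varepsilon$ is continuous, \eqref{rate} gives $\delta_2^2\le C_\varepsilon(t^{-1/2}+t^{1/4}\|v^\varepsilon_x\|_{L^2})$ for large $t$. Thus $\|v^\varepsilon_x\|_{L^2}^2$ is not integrable over $(0,\infty)$.
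\end{remark}

\subsection{Main difficulties and ideas of the proof}
On the viscous scale, the incoming shocks must be located over an arbitrarily long time, and afterwards a shock and a rarefaction wave must be controlled together. We keep the plan of \cite{LWW}: anti-derivatives for the first task, used until a time of order $\varepsilon/\delta^2$ before the collision, and a weighted relative entropy with a shift for the second. The following choices shorten the argument.

\begin{itemize}
\item \textbf{Before the collision.} We apply the anti-derivative method of \cite{Goodman,MN85} to the effective velocity, as Vasseur and Yao \cite{VY} and He and Huang \cite{HH} did for one shock. The resulting dissipation absorbs the one bad term in the relative entropy inequality. Gronwall's inequality covers the remaining time, so the wave pattern is changed exactly at the collision and no transition interval has to be compared with $W$.

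\item \textbf{The rarefaction wave.} We do not smooth it. The exact fan, with its center moved back in time, leaves a residual whose total variation decays like the inverse of time. This suffices for the interpolation argument that goes back to \cite{MN86}.

\item \textbf{The outgoing shock.} We use the $a$-contraction method of Kang and Vasseur \cite{KV}, which was extended to composite waves in \cite{KVW} and is presented in the variables $(v,u)$ in \cite{HKL}. As in the account of Kwon, Meng and Vasseur \cite{KMV}, the variation of the weight is a fixed multiple of the shock strength; compare also \cite{Goodman}. All cubic terms are then negligible, and one explicit quadratic form remains.

\item \textbf{Derivatives.} We need no decay of derivatives. One damping estimate, in the spirit of Mascia and Zumbrun \cite{MZ}, bounds them in both phases. It is applied to the solution itself, so no perturbation equation is differentiated.
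\end{itemize}

Only the description of $W$ above and the local existence theory for \eqref{NS} are taken from the literature.

Section 2 constructs the approximate wave. Section 3 states three \textit{a priori} estimates and deduces global existence, and Section 4 proves Theorem \ref{main}. The three estimates are proved in Sections 5--7.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$, and $\TV$ for total variation in space. Integrals without limits are over $\R$. The positive constants $c,C$, and those in $O(\cdot)$, depend only on $\gamma,v_+,K$, and $\delta$ is always small in terms of these. We often use $\|f\|_\infty^2\le\|f\|\,\|f'\|$.

\section{Approximate Wave Profile}

Set $\tau=(t-t_0)/\varepsilon$, $y=(x-x_0)/\varepsilon$ and $\tau_0=-t_0/\varepsilon$. In these variables $W$ does not depend on $\varepsilon$, and \eqref{NS} becomes
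\begin{equation}\label{NS1}
v_\tau-u_y=0,\qquad u_\tau+p(v)_y=\Big(\frac{u_y}{v}\Big)_y,\qquad \tau>\tau_0 .
\end{equation}
The viscosity now enters only through $\tau_0<0$, on which none of our constants depends.

\subsection{Viscous shock waves}
For $i\in\{l,r,2\}$, let $w_i^-$ and $w_i^+$ be the left and right states of the shock with speed $s_i$. The function $w_i=(S_i,\,u_i^--s_i(S_i-v_i^-))$ of $\xi=y-s_i\tau$ solves \eqref{NS1} if
\begin{equation}\label{ODE}
S_i'=-\frac{S_i}{s_i}\big[p(S_i)-p(v_i^-)+s_i^2(S_i-v_i^-)\big].
\end{equation}
We take the solution with $S_i(0)=(v_i^-+v_i^+)/2$. The bracket is the difference between $p$ and its chord, so
\begin{equation}\label{logistic}
S_i'=(1+O(\delta))\,\alpha v_+\,(S_i-v_i^-)(v_i^+-S_i),\qquad \alpha:=\frac{p''(v_+)}{2s_2}.
\end{equation}
All three strengths are comparable to $\delta$. Therefore
\begin{equation}\label{tails}
0<S_i'\le C\delta^2,\qquad 0<S_i-v_i^-\le\delta e^{-c\delta[-\xi]_+},\qquad 0<v_i^+-S_i\le\delta e^{-c\delta[\xi]_+}.
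\end{equation}
In particular, the $L^1$ distance from $w_i$ to the corresponding step is at most $C$. We abbreviate $S=S_2$ and $s=s_2$.

\subsection{Rarefaction wave}
Let $w^R(y/\tau)$ be the centered rarefaction wave from $w_-$ to $w^*$, and let $\Lambda_1=-\sqrt{-p'}$. The function $w^R$ is continuous, is constant on either side of $[\Lambda_1(v_-),\Lambda_1(v^*)]$, and on this interval satisfies
\[
\Lambda_1(v^R(\zeta))=\zeta,\qquad (u^R)'(\zeta)=-\zeta\,(v^R)'(\zeta).
\]
Both components of $(w^R)'$ are thus nonnegative, with supremum and total variation at most $C$. For $\tau\ge0$ define
\[
w^f(\tau,y)=w^R(y/L),\qquad L=\tau+\delta^{-2}.
\]
This is a Lipschitz solution of the Euler equations. It equals $w^*$ for $y\ge\Lambda_1(v^*)L$, and
\begin{equation}\label{fan}
v^f_y,\,u^f_y\ge0,\qquad \|w^f_y\|_\infty+\TV(w^f_y)\le\frac CL\le C\delta^2,\qquad \|w^f_y\|_{L^1}\le C\delta_1 .
\end{equation}
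Since $\|\partial_\tau w^R(\cdot/\tau)\|_{L^1}\le C\delta_1$, we also have $\|w^f(\tau)-w^R(\cdot/\tau)\|_{L^1}\le C\delta_1\delta^{-2}\le C$.

\subsection{Approximate wave pattern}
Let $X(\tau)$ be a shift, to be chosen below, with $X=0$ for $\tau\le0$. Put
\[
\bar w=(\bar v,\bar u)=
\begin{cases}
w_l(y-s_l\tau)+w_r(y-s_r\tau)-w_*,&\tau<0,\\
w^f(\tau,y)+w_2(y-s\tau-X(\tau))-w^*,&\tau\ge0.
\end{cases}
\]
From now on, the profiles and their derivatives are evaluated at these arguments. The bounds above give
\begin{equation}\label{close}
\|\bar w-W\|_\infty\le C\delta,\qquad \|\bar w-W\|_{L^1}\le C(1+\delta|X|).
\end{equation}
As long as $|\dot X|\le1$, we also have
\begin{equation}\label{barw}
\|\bar w_y\|^2+\|\bar w_\tau\|^2\le C\delta^3\quad(\tau\ne0),\qquad \|\bar w(0+)-\bar w(0-)\|^2\le C\delta,
\end{equation}
where the last bound follows from \eqref{close} at $\tau=0\pm$. Adding the equations of the individual waves, we find for $\tau\neq0$
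\begin{equation}\label{bareq}
\bar v_\tau-\bar u_y=-\dot XS',\qquad \bar u_\tau+p(\bar v)_y=\Big(\frac{\bar u_y}{\bar v}+F\Big)_y+s\dot XS'.
\end{equation}
For $\tau<0$ the residual is
\[
F=p(\bar v)-p(S_l)-p(S_r)+p(v_*)-\sum_{i=l,r}s_iS_i'\Big(\frac1{S_i}-\frac1{\bar v}\Big),
\]
and for $\tau>0$ it is
\[
F=G-\frac{u^f_y}{\bar v},\qquad G=p(\bar v)-p(v^f)-p(S)+p(v^*)-sS'\Big(\frac1S-\frac1{\bar v}\Big).
\]

\subsection{Construction of the solution and the shift}
Let $w$ be the maximal solution of \eqref{NS1} on $[\tau_0,\tau^*)$ with
\[
w(\tau_0)=w_0:=\bar w(\tau_0).
\]
The classical local theory (\cite{Sol}; see also \cite[Proposition 3.1]{HKL}) provides a unique solution with $w-w_0$ bounded in $H^1$ and $u_y\in L^2_\tau H^1$. Its existence time is bounded below in terms of the initial $H^1$ distance to $w_0$ and positive upper and lower bounds for $v$. Hence $\tau^*=\infty$ if these quantities remain controlled on bounded time intervals.

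As usual, smoothness persists. For $m\ge1$, differentiating \eqref{NS1} and using the product and chain rules in $H^m$ gives
\[
\frac{d}{d\tau}\|w_y\|_{H^m}^2+c_m\|u_{yy}\|_{H^m}^2\le C_m\big(1+\|u_y\|_{H^m}^2\big)\|w_y\|_{H^m}^2,
\]
with constants depending on $m$ and the bounds for $v$. Induction on $m$ yields $w-w_0\in C^1([\tau_0,\tau^*);H^m)$ for every $m$, and $w$ is smooth.

For $\tau\ge0$, denote by $\av{g}=\delta_2^{-1}\int gS'\,dy$ the mean with respect to the probability measure $S'dy/\delta_2$. We define the shift by
\begin{equation}\label{shift}
\dot X=\frac{2\alpha}{s}\av{u-\bar u},\qquad X(0)=0 .
\end{equation}
On compact time intervals $u-u^f$ is bounded and Lipschitz, so the right side is bounded, continuous in $\tau$ and Lipschitz in $X$. Thus \eqref{shift} has a unique $C^1$ solution for as long as $w$ exists.

\section{Global Existence and Uniform Estimates}

Write $(\phi,\psi)=w-\bar w$.

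\begin{theorem}\label{global}
The solution $w$ is global, and
\[
\sup_{\tau\ge\tau_0}\|(\phi,\psi)(\tau)\|_{H^1}^2\le C\delta,\qquad \int_0^\infty\dot X^2\,d\tau\le C .
\]
\end{theorem}

Our only \textit{a priori} assumption is that, for some $T<\tau^*$,
\begin{equation}\label{assume}
\|w(\tau)-w_+\|_\infty\le\delta^{1/4}\qquad\text{for }\tau_0\le\tau\le T .
\end{equation}
Since $|\bar w-w_+|\le C\delta$, it implies
\begin{equation}\label{small}
|\phi|+|\psi|+|\dot X|\le C\delta^{1/4}.
\end{equation}
In the next three propositions we assume \eqref{assume} and consider only times $\tau\in[\tau_0,T]$. The constants do not depend on $T$.

\begin{proposition}[Before the collision]\label{before}
For $\tau<0$ we have $\|(\phi,\psi)(\tau)\|^2\le C\delta$.
\end{proposition}

\begin{proposition}[After the collision]\label{after}
For $\tau\ge0$ we have $\|(\phi,\psi)(\tau)\|^2+\delta\int_0^\tau\dot X^2\le C\delta$.
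\end{proposition}

\begin{proposition}[First derivatives]\label{deriv}
For all $\tau$ we have $\|w_y(\tau)\|^2\le C\delta$.
\end{proposition}

\subsection{Proof of Theorem \ref{global}}
The function $\|w(\tau)-w_+\|_\infty$ is continuous and is at most $C\delta$ at $\tau_0$. While \eqref{assume} holds, the propositions and \eqref{barw} give $\|(\phi,\psi)\|_{H^1}^2\le C\delta$, and so
\[
\|w-w_+\|_\infty\le C\delta^{1/2}\le\tfrac12\delta^{1/4}.
\]
By continuity, all these estimates hold on $[\tau_0,\tau^*)$. Together with \eqref{barw}, they bound $\|w-w_0\|_{H^1}$ on bounded time intervals and keep $v$ near $v_+$. Therefore $\tau^*=\infty$. \qed

\subsection{Wave interaction estimates}
One bound on the residual is needed in each phase.

\begin{lemma}\label{interaction}
Under \eqref{assume},
\[
\|F\|\le C\delta^{3/2}e^{c\delta^2\tau}\quad(\tau<0),\qquad\qquad \TV(F)\le C/L\quad(\tau>0).
\]
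\end{lemma}

\begin{proof}
By \eqref{ODE}, $S_i'$ is a smooth function of $S_i$ that vanishes at $v_i^\pm$. For $\tau<0$, the residual is therefore a function of $(S_l,S_r)$, bounded in $C^2$ uniformly in $\delta$, that vanishes when either argument equals $v_*$. Hence
\[
|F|\le C(v_*-S_l)(S_r-v_*)\le C\delta^2\exp\big(-c\delta\{[y-s_l\tau]_++[s_r\tau-y]_+\}\big).
\]
The expression in braces is at least $|y-s_l\tau|$. It is also at least $(s_l-s_r)|\tau|\ge c\delta|\tau|$, by \eqref{speeds}. Averaging these two lower bounds and integrating proves the first estimate.

For $\tau>0$, in the same way, $G$ is a function of $(S,v^f)$, bounded in $C^2$, that vanishes when either argument equals $v^*$. Thus
\[
|G_y|\le C|v^f-v^*|S'+C(S-v^*)v^f_y .
\]
The right side vanishes for $y>y_1:=\Lambda_1(v^*)L$. By \eqref{small} we have $s\tau+X\ge0$, so $y_1-s\tau-X\le-cL$. Monotonicity of $S$ and \eqref{tails} now give
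\[
\TV(G)\le C(S-v^*)\big|_{y=y_1}\le C\delta e^{-c\delta L}\le C/L .
\]
Finally, $\TV(u^f_y/\bar v)\le C/L$ by \eqref{fan} and $\TV(\bar v)\le\delta$.
\end{proof}

\subsection{The relative entropy identity}
Set
\[
P=p(v)-p(\bar v),\qquad N=\frac{u_y}{v}-\frac{\bar u_y}{\bar v}=\frac{\psi_y}{v}-\frac{\bar u_y\phi}{v\bar v}.
\]
Subtracting \eqref{bareq} from \eqref{NS1} gives
\begin{equation}\label{pert}
\phi_\tau-\psi_y=\dot XS',\qquad \psi_\tau+P_y=(N-F)_y-s\dot XS'.
\end{equation}
Write $g(v|\bar v)=g(v)-g(\bar v)-g'(\bar v)\phi$, let $Q'=-p$, and put $\eta=\frac12\psi^2+Q(v|\bar v)$. Under \eqref{assume}, $\eta$ is comparable to $\phi^2+\psi^2$, and $p(v|\bar v)$ is comparable to $\phi^2$. Since $Q(v|\bar v)_\tau=-P\phi_\tau-\bar v_\tau\,p(v|\bar v)$, we obtain
\begin{equation}\label{entropy}
\eta_\tau+(P\psi)_y=-\bar v_\tau\,p(v|\bar v)-\dot XS'(P+s\psi)+\psi(N-F)_y .
\end{equation}
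The corners of the fan cause no difficulty. The discontinuous term $u^f_y/\bar v$ cancels in $N-F$, so $N-F\in H^1$. On each side of $\tau=0$, the pair $(\phi,\psi)$ is locally bounded in time with values in $H^1$, and locally Lipschitz with values in $L^2$. Hence \eqref{entropy} holds almost everywhere and may be integrated by parts.

\section{Proof of the Main Theorem}

Theorem \ref{global} gives $\|w-\bar w\|_{L^q}\le C\delta^{1/2}$ for $q\ge2$. By the Cauchy-Schwarz inequality it also gives $|X(\tau)|\le C[\tau]_+^{1/2}$. Interpolating in \eqref{close}, we find
\[
\|\bar w-W\|_{L^q}\le C\delta^{1-\frac1q}\big(1+\delta[\tau]_+^{1/2}\big)^{\frac1q}\le C\delta^{\frac12}+C\delta[\tau]_+^{\frac1{2q}} .
\]
Let $w^\varepsilon(t,x)=w(\tau,y)$. The change of variables multiplies $L^q$ norms by $\varepsilon^{1/q}$, and $\tau=(t-t_0)/\varepsilon$. This proves \eqref{rate}.

For \eqref{regularity}, recall that $w-w_0$ is continuous in every $H^m$ and that $w_0-W(\tau_0)\in L^2$. The function $W-W(\tau_0)$ is bounded pointwise and continuous in $L^1$, hence continuous in $L^2$. \qed

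\section{Proof of the \textit{a priori} Estimate in Proposition \ref{before}}

Here $\tau<0$, so $X=0$ and $-C\delta^2\le\bar v_\tau=\bar u_y\le0$.

\medskip
\noindent\textbf{Step 1: Relative entropy.}
Let $E=\int\eta\,dy$. Integrating \eqref{entropy} and using Young's inequality, we get
\begin{equation}\label{E}
E'=-\int\bar u_y\,p(v|\bar v)-\int\frac{\psi_y^2}{v}+\int\psi_y\Big(\frac{\bar u_y\phi}{v\bar v}+F\Big)\le C_1\delta^2\|\phi\|^2+C\|F\|^2 .
\end{equation}

\noindent\textbf{Step 2: Anti-derivatives.}
Define the $H^1$-valued functions
\[
\Phi=\int_{\tau_0}^\tau\psi\,d\tau',\qquad H=-\int_{\tau_0}^\tau(P+F)\,d\tau',\qquad \ell=\ln\frac v{\bar v}.
\]
The perturbation vanishes at $\tau_0$, and $N=\ell_\tau$. Integrating \eqref{pert} in time therefore gives
\[
\Phi_y=\phi,\qquad (H+\ell)_y=\psi .
\]
So $H$ is a primitive of the perturbation of the effective velocity $u-(\ln v)_y$. Put
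\[
b=-p'(\bar v),\qquad A=\frac12\int\Big(\Phi^2+\frac{H^2}{b}\Big)dy .
\]
We have $b_\tau=-p''(\bar v)\bar u_y\ge0$ and $H_\tau=b\phi-p(v|\bar v)-F$. Moreover, $\phi\ell\ge2c_1\phi^2$ for some $c_1>0$. Hence
\begin{equation}\label{A}
\begin{aligned}
A'&\le\int\Phi(H+\ell)_y+\int H\phi-\int\frac Hb\big(p(v|\bar v)+F\big)\\
&=-\int\phi\ell-\int\frac Hb\big(p(v|\bar v)+F\big)
\le-\big(2c_1-C\|H\|_\infty\big)\|\phi\|^2+C\|F\|A^{1/2}.
\end{aligned}
\end{equation}

\noindent\textbf{Step 3: Conclusion.}
Let $Z=\delta^2A+(c_1/C_1)E$, so that $Z(\tau_0)=0$. By \eqref{E} and \eqref{A},
\[
Z'\le-\big(c_1-C\|H\|_\infty\big)\delta^2\|\phi\|^2+C\delta\|F\|Z^{1/2}+C\|F\|^2 .
\]
On the other hand,
\[
\|H\|_\infty\le\|H+\ell\|^{1/2}\|\psi\|^{1/2}+\|\ell\|_\infty\le C(Z/\delta)^{1/2}+C\delta^{1/4}.
\]
Thus there is $\theta\in(0,1)$, independent of $\delta$, such that the first term in the bound for $Z'$ is nonpositive whenever $Z\le\theta\delta$. For as long as this inequality holds, Lemma \ref{interaction} gives $Z'\le C\delta^3e^{c\delta^2\tau}$, and so $Z\le C_2\delta e^{c\delta^2\tau}$. Fix $B>0$ with $C_2e^{-cB}\le\theta/2$. By continuity, $Z\le\theta\delta$ at all times $\tau\le-B\delta^{-2}$.

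The remaining interval starts at $\max(\tau_0,-B\delta^{-2})$, where $E\le C\delta$, and has length at most $B\delta^{-2}$. On it, \eqref{E} and Lemma \ref{interaction} give $E'\le C\delta^2E+C\delta^3$. Gronwall's inequality yields $E\le C\delta$ up to the collision. \qed

\section{Proof of the \textit{a priori} Estimate in Proposition \ref{after}}

We need the Poincar\'e inequality of \cite[Lemma 2.9]{KV}, and include a proof.

\begin{lemma}\label{poincare}
If $g$ is bounded and locally absolutely continuous on $(0,1)$, then
\[
\int_0^1g^2\,dz-\Big(\int_0^1g\,dz\Big)^2\le\frac12\int_0^1z(1-z)\,g'(z)^2\,dz .
\]
\end{lemma}

\begin{proof}
The left side equals $\iint_{z_1<z_2}(g(z_2)-g(z_1))^2$. Bound the integrand by $(z_2-z_1)\int_{z_1}^{z_2}g'(z)^2dz$, and use $\int_0^z\int_z^1(z_2-z_1)\,dz_2\,dz_1=z(1-z)/2$.
\end{proof}

For $\tau\ge0$, set
\[
a=1+\frac{10\alpha}{s}(S-v^*),\qquad \mathcal E=\int a\eta\,dy,\qquad D=\frac{\|\psi_y\|^2}{v_+},\qquad \chi=\psi+s\phi,\qquad \mu=\av\psi .
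\]
Then $a=1+O(\delta)$ and $s\dot X=2\alpha\mu$. Proposition \ref{before} and \eqref{barw} give $\mathcal E(0)\le C\delta$. Multiply \eqref{entropy} by $a$ and integrate. Since $a_\tau=-(s+\dot X)a_y$ and $\bar v_\tau=u^f_y-(s+\dot X)S'$, the result is
\begin{equation}\label{weighted}
\mathcal E'=\delta_2\av J-\int au^f_y\,p(v|\bar v)-\int(a\psi)_yN+\int(a\psi)_yF,
\end{equation}
where
\[
J=\frac{10\alpha}{s}\big(P\psi-(s+\dot X)\eta\big)+a(s+\dot X)\,p(v|\bar v)-a\dot X(P+s\psi).
\]

\noindent\textbf{Step 1: The quadratic form.}
By Taylor's formula and \eqref{assume},
\[
P=-\big(s^2+O(\delta^{1/4})\big)\phi,\quad Q(v|\bar v)=\big(\tfrac12s^2+O(\delta^{1/4})\big)\phi^2,\quad p(v|\bar v)=\big(\alpha s+O(\delta^{1/4})\big)\phi^2 .
\]
In particular, the leading part of $P\psi-s\eta$ is $-\frac s2\chi^2$. Using \eqref{small} and $s\phi=\chi-\psi$, we obtain
\[
J=\alpha\big[-5\chi^2+(\chi-\psi)^2-2\mu(2\psi-\chi)\big]+O(\delta^{1/4})(\psi^2+\chi^2+\mu^2).
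\]
Now $(\chi-\psi)^2\le3\chi^2+\frac32\psi^2$, $2\mu\av\chi\le\mu^2+\av{\chi^2}$ and $\mu^2\le\av{\psi^2}$. Hence
\begin{equation}\label{J}
\av J\le\alpha\Big[\frac32\av{\psi^2}-3\mu^2-\av{\chi^2}\Big]+C\delta^{1/4}\av{\psi^2+\chi^2}.
\end{equation}

\noindent\textbf{Step 2: The dissipation.}
Let $\rho=|a_y\psi|+|\bar u_y\phi|$. Since $S'$ and $u^f_y$ lie between $0$ and $C\delta^2$,
\[
\|\rho\|^2\le C\delta^2\Big(\delta_2\av{\psi^2+\chi^2}+\int u^f_y\phi^2\Big).
\]
Also,
\[
\int(a\psi)_yN\ge\int\frac{a\psi_y^2}{v}-C\|\psi_y\|\|\rho\|-C\|\rho\|^2\ge(1-C\delta^{1/4})D-C\delta^{-1}\|\rho\|^2 .
\]
As $a\,p(v|\bar v)\ge c\phi^2$, it follows that
\begin{equation}\label{visc}
\int au^f_y\,p(v|\bar v)+\int(a\psi)_yN\ge\frac{15}{16}D-C\delta\,\delta_2\av{\psi^2+\chi^2}.
\end{equation}
Next use $z=(S-v^*)/\delta_2\in(0,1)$ as the space variable, so that $\av g=\int_0^1g\,dz$. By \eqref{logistic}, $z_y=(1+O(\delta))\alpha v_+\delta_2\,z(1-z)$. Lemma \ref{poincare} therefore gives
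\begin{equation}\label{D}
D=\frac1{v_+}\int_0^1\psi_z^2\,z_y\,dz\ge2(1-C\delta)\,\alpha\delta_2\big(\av{\psi^2}-\mu^2\big).
\end{equation}

\noindent\textbf{Step 3: The residual.}
We integrate by parts against the measure $F_y$. By Lemma \ref{interaction} and Young's inequality,
\begin{equation}\label{source}
\Big|\int(a\psi)_yF\Big|\le\|a\psi\|_\infty\TV(F)\le\frac CL\,\mathcal E^{1/4}D^{1/4}\le\frac D{16}+C\mathcal E^{1/3}L^{-4/3}.
\end{equation}

\noindent\textbf{Step 4: Conclusion.}
Insert \eqref{J}, \eqref{visc} and \eqref{source} into \eqref{weighted}, and apply \eqref{D} to the remaining $\frac78D$. This gives
\[
\mathcal E'\le-\alpha\delta_2\Big[\frac14\av{\psi^2}+\av{\chi^2}+\frac54\mu^2-C\delta^{1/4}\av{\psi^2+\chi^2}\Big]+C\mathcal E^{1/3}L^{-4/3}.
\]
For small $\delta$ we conclude that
\[
\mathcal E'+c\delta\dot X^2\le C\mathcal E^{1/3}L^{-4/3}.
\]
Let $M=\sup_{[0,T]}\mathcal E$. Since $\int_0^\infty L^{-4/3}d\tau=3\delta^{2/3}$, integration yields
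\[
\mathcal E(\tau)+c\delta\int_0^\tau\dot X^2\le C\delta+C\delta^{2/3}M^{1/3}\le C\delta+\tfrac12M .
\]
Thus $M\le C\delta$, and the proposition follows. \qed

\section{Proof of the Derivative Estimate in Proposition \ref{deriv}}

By Propositions \ref{before} and \ref{after}, $\|\psi\|^2\le C\delta$ on $[\tau_0,T]$. The only property of $\bar w$ used below is \eqref{barw}.

\medskip
\noindent\textbf{Step 1: The specific volume.}
As in Kanel' \cite{Kanel}, we use the identity $(v_y/v)_\tau=(u_y/v)_y$. It shows that $k=\psi-v_y/v$ satisfies
\[
k_\tau=-p(v)_y-\bar u_\tau=\gamma p(v)(\psi-k)-\bar u_\tau\qquad(\tau\ne0).
\]
Hence $\frac d{d\tau}\|k\|^2+c\|k\|^2\le C\delta$ on each side of $\tau=0$. By \eqref{barw}, the initial value of $k$ and its jump at $\tau=0$ have norm at most $C\delta^{1/2}$. Therefore $\|k\|^2\le C\delta$, and so $\|v_y\|^2\le C\delta$.

\medskip
\noindent\textbf{Step 2: The velocity.}
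From $\|u_y\|^2=\int u_y\bar u_y-\int\psi u_{yy}$ we get
\begin{equation}\label{interp}
\|u_y\|^2\le\|\bar u_y\|^2+2\|\psi\|\|u_{yy}\|\le C\delta+\|u_{yy}\|^2 .
\end{equation}
In particular, $\|u_y\|_\infty\le1+\|u_{yy}\|$. Multiplying the momentum equation in \eqref{NS1} by $-u_{yy}$ and using Step 1, we find
\[
\frac12\frac d{d\tau}\|u_y\|^2+\int\frac{u_{yy}^2}{v}=\int u_{yy}v_y\Big(p'(v)+\frac{u_y}{v^2}\Big)\le C\delta^{1/2}\|u_{yy}\|\big(1+\|u_{yy}\|\big).
\]
For small $\delta$, Young's inequality and \eqref{interp} turn this into
\[
\frac d{d\tau}\|u_y\|^2+c\|u_y\|^2\le C\delta .
\]
Since $\|u_y(\tau_0)\|^2\le C\delta^3$, we obtain $\|u_y\|^2\le C\delta$. \qed

\end{document}
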